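\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IO}{\mathbb{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[Minimal logarithmic signatures in odd characteristic]
{Minimal logarithmic signatures in odd characteristic;\\
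Quadrics, unitary groups and $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal logarithmic signature conjecture will be proved for several new infinite families of finite simple groups of odd characteristic. They include $\PSU_4(q)$ and $\PSU_6(q)$ for all odd $q$, and $\PSU_3(q)$ and $G_2(q)$ for all odd $q\not\equiv 2 \pmod 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\em logarithmic signature} of a finite group $G$ is a sequence of subsets $A_1,\ldots,A_s$ of $G$ such that the product map
\begin{equation}\label{eq: product}
A_1\times\cdots\times A_s\to G
\end{equation}
is a bijection. It is thus a system of coordinates on $G$, and such signatures serve as keys in the group-based cryptosystems of Magliveras and others (cf.\ \cite{MST}). If $|G|=\prod p_j^{e_j}$ then the length $\sum |A_i|$ of a signature is at least $\sum e_jp_j$ \cite{GS}. The signature is {\em minimal} if this bound is attained, as happens when every $A_i$ has prime cardinality. The {\em MLS conjecture} (see \cite{GRS,SSM}) asserts that every finite simple group, and so every finite group, has a minimal logarithmic signature.

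For a group of Lie type the natural approach is inductive. One lets $G$ act on the points of a geometry, looks for coordinates on the set of points, and then passes to a point stabiliser. For $\GL_n(q)$ this is immediate, since a Singer cycle is transitive on projective space. For the symplectic groups, and the orthogonal groups in characteristic two, it was carried out in \cite{SSM,SS} using spreads: the isotropic points are partitioned into projective subspaces, one cyclic group moves the subspaces and a second moves the points within a subspace.

This breaks down for the unitary groups, whose isotropic points in general have no such partition. For example a Hermitian curve contains no lines at all. Our first aim is to get round this, in odd characteristic, by using partitions into {\em quadrics}. A Hermitian variety in an odd number of variables is cut into quadrics defined over $\IF_q$, and in suitable dimensions these are cut into smaller quadrics, and so on down to conics. The smaller quadrics come in two kinds, which no orthogonal transformation can exchange. The point is that a unitary transformation does exchange them, and this supplies exactly the factor of two that is missing from the count. Our second aim is to pass from these unitary groups to other simple groups, by finding coordinates on spheres.

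\subsection{Statement of main results}

Throughout, $q$ is a power of an {\em odd} prime $p$.

\begin{thm}\label{thm: main}
The following finite simple groups have minimal logarithmic signatures:

1) $\PSU_4(q)$, $\PSU_6(q)$, $\Omega_7(q)$ and $\POm_8^+(q)$, for all $q$,

2) $\PSU_3(q)$ and $G_2(q)$, if $3\nmid q+1$,

3) $\PSU_5(q)$, if $5\nmid q+1$,

4) $\PSU_8(q)$, $\PSU_9(q)$ and $\PSU_{10}(q)$, if $p=3$,

5) $\PSU_7(q)$, if $p=3$ and $7\nmid q+1$.
\end{thm}

The congruence conditions only enter when passing from $\PGU_n(q)$ to $\PSU_n(q)$, and they disappear for the general unitary groups:

\begin{thm}\label{thm: GU}
The groups $\GU_n(q)$ and $\PGU_n(q)$ have minimal logarithmic signatures for $3\le n\le 6$ and all $q$, and for $3\le n\le 10$ if $p=3$.
\end{thm}

The MLS conjecture as a whole is not settled here, nor is the case of all unitary groups. What is missing is described in \S\ref{ssn: remaining}.

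\subsection{Earlier work}

Minimal logarithmic signatures are known for solvable and alternating groups and for groups of small order (see \cite{GS,GRS}), for various sporadic groups \cite{Holmes,RAG}, and for the linear and symplectic groups and the orthogonal groups of characteristic two \cite{LvT,SSM,SS}.

A proof for all unitary groups was published in \cite{HWY}, but Rahimipour--Ashrafi \cite{RA} showed that it is incorrect. Their article is the closest to this one. They recover some unitary groups under special arithmetic assumptions on $q$, for example $\PSU_4(5)$ and $\PSU_3(q)$ for $q=9,13,25$. General results have also been claimed for the exceptional groups \cite{HWYA} and for orthogonal groups of odd characteristic \cite{Hong}, but the later articles \cite{RAG,RA} treat such groups as open cases. In particular they name $G_2(7)$ as one of the unresolved groups of order at most $10^{12}$. It is covered by part 2) of Theorem \ref{thm: main}.

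The groups $G_2(3^f)$, $\Omega_7(q)$ and $\POm_8^+(q)$ already appear in \cite{RAG}. They are included above since that article makes use of \cite{HWY} (cf.\ \cite{RA} \S5). None of the articles just cited is used in our proofs.

The partitions we use are familiar objects of finite geometry, and will be credited where they appear. What looks to be new is that they can be nested inside one unitary group so as to give a product decomposition.

The article is arranged as follows. Section \ref{sn: split} extends the notion of minimal signature to subsets of a $G$-set and lists the operations which preserve it. Section \ref{sn: quadrics} treats Hermitian varieties and Section \ref{sn: spheres} treats spheres. The two theorems are deduced in Section \ref{sn: groups}.

\section{Split sets}\label{sn: split}

The facts in this section are standard in the subject (cf.\ \cite{GRS,LvT,SSM}). They are recalled, with proofs, in the form we will need. All groups and sets are finite.

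\begin{defn}
Suppose $G$ acts on a set $M$. A subset $Y\subset M$ is ``$G$-split'' if there are a point $y\in M$ and subsets $A_1,\ldots,A_s\subset G$ of prime cardinality, with $s\ge 0$, such that
$$A_1\times\cdots\times A_s\to M;\qquad (a_1,\ldots,a_s)\mapsto a_1\cdots a_s\,y$$
is injective with image $Y$. A subset of $G$ is ``split'' if it is $G$-split for the action of $G$ on itself by left multiplication.
\end{defn}

Thus a split group has a minimal logarithmic signature (absorb $y$ into $A_s$). Two simple observations will be used without comment. First, right translates of split subsets of $G$ are split. Hence if $Y$ is $G$-split and $y\in Y$ is any point, there is a split $X\subset G$ such that $x\mapsto xy$ is a bijection $X\to Y$. Secondly, suppose $G$ acts through a homomorphism $G\to G'$. Then a $G$-split set is $G'$-split, and the converse holds if the homomorphism is onto.

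\subsection{Operations}

\begin{lem}\label{lem: ops}
Let $G$ act on $M$.

1) If $g\in G$ has order at least $m\ge 1$ then $\{1,g,\ldots,g^{m-1}\}$ is split.

2) Suppose $X\subset G$ is split, $Y\subset M$ is $G$-split and the sets $xY$, for $x\in X$, are pairwise disjoint. Then $XY$ is $G$-split.

3) Suppose $\pi:M\to M'$ is $G$-equivariant, and that $M'$ and one fibre of $\pi$ are $G$-split. Then $M$ is $G$-split.

4) If an orbit $Gy$ is $G$-split and the stabiliser of $y$ is a split group, then $G$ is split. In particular an extension of a split group by a split group is split.

5) Any orbit of a solvable subgroup of $G$ is $G$-split. In particular solvable groups are split.
\end{lem}

\begin{proof}
1) If $\ell$ is a prime dividing $m$, the set is the product of $\{g^i: 0\le i<\ell\}$ and $\{(g^{\ell})^j: 0\le j<m/\ell\}$, with unique representation. Now use induction on $m$.

2) If $X=A_1\cdots A_s\,g$ and $Y=B_1\cdots B_r\,y$, use the sets $A_i$, followed by the sets $gB_jg^{-1}$, and the point $gy$.

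3) Let the fibre be $Y=\pi^{-1}(y')$. Choose a split $X\subset G$ mapping bijectively to $M'$ under $x\mapsto xy'$. The sets $xY$ are the fibres of $\pi$, so 2) applies.

4) Apply 3) to the map $G\to Gy$. For an extension take the orbit to be the quotient group.

5) Let $1=S_0\lhd S_1\lhd\cdots\lhd S_r$ be a subnormal series of the subgroup with quotients of prime order. The group $S_i/S_{i-1}$ permutes the $S_{i-1}$-orbits in $S_iy$ transitively. So $S_iy$ is either equal to $S_{i-1}y$ or is a disjoint union of a prime number of translates of it. Now use 2) repeatedly.
\end{proof}

\begin{eg}[Projective spaces]\label{eg: proj}
Let $W$ be a vector space of dimension $m$ over a finite field $K$. Then $\IP(W)$ is $\SL(W)$-split.

To see this identify $W$ with an extension field of $K$ and let $c$ generate $W^*$. The group $W^*/K^*$ acts simply transitively on $\IP(W)$. The image $C$ of $W^*\cap\SL(W)$ in it has index $d=\gcd(m,|K|-1)\le m$, and the $C$-orbits are represented by the points of $Y=\{\langle c^j\rangle: 0\le j<d\}$. The vectors $1,c,\ldots,c^{m-1}$ are a basis of $W$, so there is $g\in\SL(W)$ with $g(c^j)=c^{j+1}$ for $0\le j\le m-2$. Thus $Y=\{1,g,\ldots,g^{d-1}\}\langle 1\rangle$. Since $C$ is cyclic the claim follows from parts 1) and 2) of Lemma \ref{lem: ops}.
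\end{eg}

\section{Quadrics in Hermitian varieties}\label{sn: quadrics}

Write $F=\IF_{q^2}$. By a {\em Hermitian space} we mean an $F$-vector space $V$ with a nondegenerate Hermitian form $\beta$. Its isometry group is $\GU(V)$ and its {\em Hermitian variety} is
$$\cH(V)=\{\langle v\rangle\in\IP(V): \beta(v,v)=0\}.$$
By a {\em quadratic space} we mean an $\IF_q$-vector space $R$ with a nondegenerate symmetric bilinear form. In both cases we will use Witt's theorem, that an isometry between two subspaces extends to an isometry of the whole space (see \cite{Taylor}, also for the other basic facts on classical groups). This section will establish:

\begin{thm}\label{thm: hermitian}
Let $V$ be a Hermitian space of dimension $n$. Suppose that $n=2^j+1$ with $j\ge1$, or that $n=7$ and $p=3$. Then $\cH(V)$ is $\GU(V)$-split.
\end{thm}

The form on a quadratic space $R$ extends uniquely to a Hermitian form $\beta$ on $R_F=R\otimes_{\IF_q} F$, and then $\Or(R)\subset \GU(R_F)$. The projective space $\IP(R)$ over $\IF_q$ embeds in $\IP(R_F)$, and we let
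$$\cQ(R)=\IP(R)\cap\cH(R_F)$$
denote the quadric of $R$.

\begin{lem}\label{lem: conj}
If $R,R'$ are quadratic spaces of the same odd dimension, then there is an isometry $R_F\to R'_F$ taking $\cQ(R)$ onto $\cQ(R')$.
\end{lem}

\begin{proof}
Quadratic spaces over $\IF_q$ are classified by their dimension and discriminant. In odd dimension, multiplying the form by a nonsquare changes the discriminant. So there are a linear isomorphism $\phi:R\to R'$ and $c\in\IF_q^*$ with $\beta'(\phi u,\phi v)=c\,\beta(u,v)$. The norm map $F^*\to\IF_q^*$ is onto, so we may choose $\lambda\in F$ with $\lambda^{q+1}=c^{-1}$. Extend $\phi$ to an $F$-linear map. Then $\lambda\phi$ is an isometry, and it induces the same map of projective spaces as $\phi$.
\end{proof}

\begin{defn}
An odd integer $n\ge3$ is ``good'' (for $q$) if $\cQ(R)$ is $\GU(R_F)$-split for a quadratic space $R$ of dimension $n$.
\end{defn}

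By Lemma \ref{lem: conj} the choice of $R$ is immaterial, so we are free to use whichever model is convenient.

\subsection{Reduction to a quadric}

The first step uses the cyclic partition of a projective space into Baer subgeometries (see \cite{Hirsch} Chapter 4, and cf.\ \cite{BEKS} for Hermitian curves).

\begin{prop}\label{prop: baer}
If $n$ is good and $V$ is a Hermitian space of dimension $n$, then $\cH(V)$ is $\GU(V)$-split.
\end{prop}

\begin{proof}
There is only one Hermitian space in each dimension. Since $n$ is odd we may take
$$V=\IF_{q^{2n}},\qquad \beta(x,y)=\Tr_{V/F}\bigl(x\,y^{q^n}\bigr).$$
On the subfield $R=\IF_{q^n}$ this form restricts to $\Tr_{R/\IF_q}(xy)$, and $V=R_F$. Now $\IP(V)=V^*/F^*$ is a cyclic group of order $ab$, where
$$a=\frac{q^n+1}{q+1},\qquad b=\frac{q^n-1}{q-1}.$$
Any common divisor of $a$ and $b$ divides $2$, and $b$ is odd, so they are coprime. The subgroup of order $b$ is $\IP(R)$. Let $t\in V^*$ have order $q^n+1$. Since $\langle t\rangle\cap F^*$ has order $q+1$, the image of $t$ generates the subgroup of order $a$. Thus $\IP(V)$ is the disjoint union of the sets $t^i\,\IP(R)$ for $0\le i<a$. Multiplication by $t$ is an isometry, so
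$$\cH(V)=\bigsqcup_{0\le i<a}t^i\,\cQ(R).$$
The result follows from parts 1) and 2) of Lemma \ref{lem: ops}.
\end{proof}

\subsection{Halving a quadric}

The next step intersects a quadric with the members of a Desarguesian spread (cf.\ \cite{Dye}). This is where it matters that we work in the unitary group.

\begin{prop}\label{prop: halving}
The integer $3$ is good. If $m\ge 2$ is even and $m+1$ is good, then $2m+1$ is good.
\end{prop}

\begin{proof}
For any $m\ge1$ put $K=\IF_{q^m}$ and $L=\IF_{q^{2m}}$, and let $R=L\oplus\IF_q$ with the quadratic form
$$(x,z)\mapsto \Tr_{K/\IF_q}\bigl(x^{q^m+1}\bigr)+z^2.$$
This is a quadratic space of dimension $2m+1$, since the polar form of the first term is the nondegenerate form $\Tr_{L/\IF_q}(x\,y^{q^m})$. Let $t\in L^*$ have order $q^m+1$. It acts on $R$ by the isometry $(x,z)\mapsto(tx,z)$.

If $m=1$ then $\cQ(R)$ consists of the points $\langle(x,1)\rangle$ with $x^{q+1}=-1$. This is an orbit of $\langle t\rangle$, so $3$ is good.

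Now let $m$ be even. For each class $c\in L^*/K^*$ consider the subspace
$$R_c=cK\oplus\IF_q\subset R.$$
It has dimension $m+1$. It is nondegenerate, because the form takes $(cx,z)$ to $\Tr_{K/\IF_q}(c^{q^m+1}x^2)+z^2$ for $x\in K$. These subspaces cover $R$, and any two of them meet in the line $0\oplus\IF_q$, which is not isotropic. Hence
\begin{equation}\label{eq: partition}
\cQ(R)=\bigsqcup_{c\in L^*/K^*}\cQ(R_c).
\end{equation}
The group $L^*/K^*$ has order $q^m+1$ and $\langle t\rangle\cap K^*=\{\pm1\}$. So the image of $\langle t\rangle$ in $L^*/K^*$ has index two. Choose $c$ outside this image. Since $m+1$ is odd, Lemma \ref{lem: conj} and Witt's theorem give $g\in\GU(R_F)$ with $g\,\cQ(R_1)=\cQ(R_c)$. As $tR_c=R_{tc}$ for every $c$, the partition \eqref{eq: partition} becomes
$$\cQ(R)=\bigsqcup_{0\le i<(q^m+1)/2}\ \ \bigsqcup_{e=0,1}\ t^i g^e\,\cQ(R_1).$$
By hypothesis $\cQ(R_1)$ is split under $\GU((R_1)_F)$, which is a subgroup of $\GU(R_F)$. Applying part 2) of Lemma \ref{lem: ops}, first to $\{1,g\}$ and then to the set of powers $t^i$, shows that $\cQ(R)$ is $\GU(R_F)$-split.
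\end{proof}

Thus $2^j+1$ is good for all $j\ge1$, and by Proposition \ref{prop: baer} this proves Theorem \ref{thm: hermitian} in these dimensions.

\begin{rmk}
The quadratic spaces $R_1$ and $R_c$ have different discriminants, so $g$ cannot be chosen in $\Or(R)$.
\end{rmk}

\subsection{Characteristic three}

In characteristic three the quadric in seven variables is a disjoint union of planes, indexed by a Hermitian curve. This is the unitary spread of Thas and Kantor (see \cite{Kantor}). It enables us to feed the case $n=3$ back into the construction.

\begin{prop}\label{prop: seven}
If $p=3$ then $7$ is good.
\end{prop}

\begin{proof}
Let $E$ be a Hermitian space of dimension three. Let $\Lambda$ be the eight-dimensional $\IF_q$-space of self-adjoint endomorphisms of $E$ of trace zero, with the symmetric form $\tr(XY)$. Then $\Lambda\otimes F=\mathfrak{sl}(E)$. As $p=3$ the radical of the form consists of the scalars, and so $R=\Lambda/\IF_q$ is a quadratic space of dimension seven. Conjugation gives a homomorphism $\GU(E)\to\Or(R)$.

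For $\ell\in\cH(E)$ consider the endomorphisms $X$ of $E$ such that
$$XE\subset\ell^\perp,\qquad X\ell^\perp\subset\ell,\qquad X\ell=0.$$
They form a three-dimensional $F$-space which is stable under taking adjoints. Its self-adjoint elements therefore form a three-dimensional subspace of $\Lambda$. This is totally isotropic and contains no nonzero scalar. Let $N_\ell$ be its image in $R$.

Two distinct points $\ell,\ell'\in\cH(E)$ are never orthogonal, so $E=\ell\oplus(\ell+\ell')^\perp\oplus\ell'$. In an adapted basis the elements of $N_\ell$ are represented by strictly upper triangular matrices and those of $N_{\ell'}$ by strictly lower triangular ones. Hence $N_\ell\cap N_{\ell'}=0$. The $q^3+1$ planes $\IP(N_\ell)$ thus contain
$$(q^3+1)(q^2+q+1)=(q^6-1)/(q-1)=|\cQ(R)|$$
points, and so they partition $\cQ(R)$.

We have already seen that $\cH(E)$ is $\GU(E)$-split. Since $gN_\ell=N_{g\ell}$, there is a split subset of $\Or(R)$ whose elements take a fixed plane $\IP(N_\ell)$ to each of the planes exactly once. By Witt's theorem a Singer cycle of $N_\ell$ extends to an element of $\Or(R)$, so $\IP(N_\ell)$ is an orbit of a cyclic subgroup of $\Or(R)$. By parts 5) and 2) of Lemma \ref{lem: ops}, $\cQ(R)$ is split under $\Or(R)\subset\GU(R_F)$.
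\end{proof}

Together with Proposition \ref{prop: baer} this completes the proof of Theorem \ref{thm: hermitian}.

\section{Spheres}\label{sn: spheres}

Now we will consider non-isotropic vectors.

\subsection{Classical spheres}

Let $V$ be a Hermitian or quadratic space, with form $\beta$, of the shape
$$V=W\oplus V_0\oplus W',$$
where $W$ and $W'$ are totally isotropic of dimension $m\ge2$ and $V_0=(W\oplus W')^\perp$. Suppose we are in one of two cases:

a) $V_0=0$ and $c=1$, or

b) $V$ is quadratic, $V_0=\langle z\rangle$ with $\beta(z,z)=1$, and $c\in\IF_q$ is a nonsquare.

\noindent
Let $\cS\subset\IP(V)$ be the set of points spanned by vectors $v$ with $\beta(v,v)=c$. Let $G=\SU(V)$ in the Hermitian case and $G=\Omega(V)$ in the quadratic case. It is well known that the stabiliser of $W$ is transitive on $\cS$ (these are some of the factorisations of \cite{LPS}), and the usual proof gives the following.

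\begin{prop}\label{prop: spheres}
The set $\cS$ is $G$-split.
\end{prop}

\begin{proof}
Let $U$ be the group of isometries acting trivially on $W$ and on $W^\perp/W$. They also act trivially on $V/W^\perp$, so $U$ is a $p$-group. Let $\SL(W')$ act on $V$ by isometries, trivially on $V_0$ and by duality on $W$. It normalises $U$. The group $P=U\cdot\SL(W')$ is generated by $p$-elements, and $G$ is a normal subgroup of index prime to $p$ in the isometry group. Hence $P\subset G$.

No vector of $W^\perp=W\oplus V_0$ has $\beta(v,v)=c$. So projection gives a $P$-equivariant map
$$\pi:\cS\to\IP(V/W^\perp)=\IP(W').$$
The target is $P$-split by Example \ref{eg: proj}. By parts 3) and 5) of Lemma \ref{lem: ops} it is enough to show that the fibre over a point $\langle w'\rangle$ is an orbit of a solvable subgroup of $P$.

First we claim that $U$ is transitive on the vectors $v\in w'+W^\perp$ with $\beta(v,v)=c$. If $v,v_1$ are two of them, then the map $W\oplus\langle v\rangle\to W\oplus\langle v_1\rangle$ which fixes $W$ pointwise and takes $v$ to $v_1$ is an isometry. Extend it to an isometry $u$ of $V$. Then $u\in U$, unless we are in case b) and $u$ acts by $-1$ on $W^\perp/W$. In that case choose $z'\in z+W$ orthogonal to $v$, which is possible as $v\notin W^\perp$. The reflection $r$ in $z'$ fixes $v$ and every vector of $W$, and acts by $-1$ on $W^\perp/W$. So $ur\in U$ takes $v$ to $v_1$, and the claim follows.

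Since $m\ge2$ there is $d\in\SL(W')$ multiplying $w'$ by a generator of the multiplicative group of the ground field. Any point of the fibre is spanned by a vector $v\in\lambda w'+W^\perp$ with $\lambda\ne0$ and $\beta(v,v)=c$, and a power of $d$ reduces us to $\lambda=1$. Thus the solvable group $U\langle d\rangle$ is transitive on the fibre.
\end{proof}

\subsection{The octonion sphere}

Let $\IO$ be the split octonion algebra over $\IF_q$ and let $G=G_2(q)$ be its automorphism group. We will view $\IO$ as the algebra of Zorn matrices
$$\begin{pmatrix}a&x\\ \xi&b\end{pmatrix},\qquad a,b\in\IF_q,\quad x\in\IF_q^3,\quad \xi\in(\IF_q^3)^*,$$
and write $(a,x,\xi)$ for such a matrix with $b=-a$. Its square is the scalar $a^2+\xi(x)$. Let $e_1$ be the first basis vector of $\IF_q^3$ and $e_1^*$ the first coordinate function. We will need the following standard facts (see \cite{Jacobson} and \cite{SV} Chapters 1 and 2).

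O1) The natural action of $\SL_3(q)$ on $x$ and $\xi$, fixing $a$ and $b$, is by automorphisms.

O2) The matrices with $x\in\langle e_1\rangle$ and $\xi\in\langle e_1^*\rangle$ form a composition subalgebra $D$, which is the usual algebra of $2\times2$ matrices.

O3) Any isomorphism between two composition subalgebras of $\IO$ extends to an automorphism of $\IO$.

O4) The group of automorphisms fixing a subfield $\IF_{q^2}\subset\IO$ pointwise is isomorphic to $\SU_3(q)$.

Fix a nonsquare $\nu\in\IF_q$ and consider the sphere
$$\Sigma=\{(a,x,\xi): a^2+\xi(x)=\nu\}.$$
Each of its elements generates a subfield $\IF_{q^2}$. By O3) and O4), $\Sigma$ is a single $G$-orbit with stabiliser $\SU_3(q)$.

\begin{prop}\label{prop: G2}
The sphere $\Sigma$ is $G$-split.
\end{prop}

\begin{proof}
Consider the set $M$ of pairs $(x,\xi)$ with $\xi(x)=1$. It maps equivariantly onto $\IP(\IF_q^3)$, and the fibre over $\langle e_1\rangle$ is an orbit of the upper triangular subgroup of $\SL_3(q)$. So $M$ is $\SL_3(q)$-split, by Example \ref{eg: proj} and Lemma \ref{lem: ops}. Choose a split $X\subset\SL_3(q)$ such that $g\mapsto g(e_1,e_1^*)$ is a bijection $X\to M$.

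Now put
$$v_a=\bigl(a,\ e_1,\ (\nu-a^2)e_1^*\bigr)\in\Sigma\cap D,\qquad Y=\{v_a: a\in\IF_q\}.$$
In $D$ we have
$$v_a=\begin{pmatrix}a&1\\ \nu-a^2&-a\end{pmatrix}
=\begin{pmatrix}1&0\\-a&1\end{pmatrix}
\begin{pmatrix}0&1\\ \nu&0\end{pmatrix}
\begin{pmatrix}1&0\\a&1\end{pmatrix},$$
so $Y$ is an orbit of an abelian group of automorphisms of $D$. By O3) the stabiliser of $D$ in $G$ maps onto the automorphism group of $D$. Hence $Y$ is $G$-split.

Since $\nu$ is not a square, $\nu-a^2$ is never zero. Thus for each $a$ the map $g\mapsto gv_a$ is a bijection from $X$ onto the set of elements of $\Sigma$ with first coordinate $a$. So $\Sigma$ is the disjoint union of the sets $gY$ for $g\in X$, and part 2) of Lemma \ref{lem: ops} applies.
\end{proof}

\section{Signatures for the groups}\label{sn: groups}

It remains to identify the point stabilisers. Part 4) of Lemma \ref{lem: ops} will be used at each step.

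\begin{prop}\label{prop: induction}
Let $n\ge3$ be odd.

1) If $n$ is good and $\PGU_{n-2}(q)$ is split, then $\PGU_n(q)$ is split.

2) If $\PGU_n(q)$ is split, then $\PSU_{n+1}(q)$ is split.
\end{prop}

\begin{proof}
1) Let $V$ be a Hermitian space of dimension $n$. The orbit $\cH(V)$ is $\PGU(V)$-split by Proposition \ref{prop: baer}. The stabiliser of a point $\ell\in\cH(V)$ maps onto $\PGU(\ell^\perp/\ell)\cong\PGU_{n-2}(q)$. The kernel is solvable, since its elements are represented by maps which are scalar on each of $\ell$, $\ell^\perp/\ell$ and $V/\ell^\perp$. So the stabiliser is split.

2) Let $V$ be a Hermitian space of dimension $n+1$. It falls under case a) of Proposition \ref{prop: spheres}, so the orbit $\cS$ of non-isotropic points is $\PSU(V)$-split. The stabiliser of $\ell\in\cS$ maps onto $\PGU(\ell^\perp)\cong\PGU_n(q)$, because the determinant can be corrected on $\ell$. The kernel is abelian, so again the stabiliser is split.
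\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: GU}]
The group $\PGU_1(q)$ is trivial. The integers $3$, $5$ and $9$ are good by Proposition \ref{prop: halving}, and $7$ is good if $p=3$ by Proposition \ref{prop: seven}. Proposition \ref{prop: induction} therefore shows that
$$\PGU_3(q),\quad \PSU_4(q),\quad \PGU_5(q),\quad \PSU_6(q)$$
are split, and that if $p=3$ so are
$$\PGU_7(q),\quad \PSU_8(q),\quad \PGU_9(q),\quad \PSU_{10}(q).$$
Now $\PGU_n(q)/\PSU_n(q)$ is cyclic of order $\gcd(n,q+1)$, and $\GU_n(q)$ is a central extension of $\PGU_n(q)$. This gives Theorem \ref{thm: GU}. It also gives all the unitary cases of Theorem \ref{thm: main}, since $\PSU_n(q)=\PGU_n(q)$ in each case with $n$ odd. (Note that $\gcd(9,q+1)=1$ if $p=3$.)

For $\Omega_7(q)$ use case b) of Proposition \ref{prop: spheres} with $m=3$. For $\ell\in\cS$ the discriminant of $\ell^\perp$ differs from that of the hyperbolic space $z^\perp$, so $\ell^\perp$ is of minus type. The stabiliser of $\ell$ lies between $\Omega(\ell^\perp)$ and $\Or(\ell^\perp)\times\{\pm1\}$. Its only nonabelian composition factor is thus $\POm_6^-(q)\cong\PSU_4(q)$, which is split. Hence $\Omega_7(q)$ is split.

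For $\POm_8^+(q)$ use case a) with $m=4$. In the same way the only nonabelian composition factor of the stabiliser is $\Omega_7(q)$, so $\POm_8^+(q)$ is split.

Finally if $3\nmid q+1$ then $\SU_3(q)\cong\PGU_3(q)$ is split. Hence so is $G_2(q)$, by Proposition \ref{prop: G2}.
\end{proof}

\begin{eg}
For $G_2(7)$ the sphere $\Sigma$ has
$$(3\cdot19)\cdot(2\cdot3\cdot7^2)\cdot7$$
points. The three factors come from the projective plane, the triangular subgroup of $\SL_3(7)$ and the curve $Y$. The stabiliser $\SU_3(7)$ acts on a Hermitian curve with $43\cdot2^3$ points, which is a union of $43$ cyclically permuted conics. The stabiliser of a point of that curve is solvable, of order $2^4\cdot3\cdot7^3$. Altogether we obtain a signature with $19$ blocks of prime size, for a group of order $2^8\cdot3^3\cdot7^6\cdot19\cdot43$. Its length is $129$.
\end{eg}

\subsection{Remaining cases}\label{ssn: remaining}

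Proposition \ref{prop: halving} reduces the goodness of any $n\equiv1\pmod4$ to that of $(n+1)/2$. So the same induction yields a conditional statement in every dimension.

\begin{cor}
Let $n\ge3$ be odd and suppose that every integer $k\equiv3\pmod4$ with $7\le k\le n$ is good for $q$. Then $\PGU_n(q)$ and $\PSU_{n+1}(q)$ have minimal logarithmic signatures.
\end{cor}

Thus two things separate Theorem \ref{thm: main} from the conjecture for all unitary groups of odd characteristic. The first is the goodness of these integers $k$. For them $m$ is odd in the partition \eqref{eq: partition}, and the pieces are hyperbolic and elliptic quadrics, which have different numbers of points. The second is the passage from $\PGU_n(q)$ to $\PSU_n(q)$ when $n$ is odd and $\gcd(n,q+1)>1$, since the element $t$ of Proposition \ref{prop: baer} then lies outside $\PSU_n(q)$. Neither is resolved here. In particular no claim is made about $\PSU_3(q)$ or $G_2(q)$ for $q\equiv5\pmod6$, although by Proposition \ref{prop: G2} the second of these groups is split whenever the first is.

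\end{document}
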